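\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Hecke eigenvalues at primes and automatic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic newform of any weight, level and nebentypus, with normalized Hecke eigenvalues $\lambda_f(n)$. We prove that
\[
\sum_{p\le X}\lambda_f(p)w(p)=o\big(\pi(X)\big)
\]
for every automatic sequence $w$, with a power saving for sequences such as those of Thue--Morse and Rudin--Shapiro. This solves the $\rm GL_2$ analogue of Gelfond's problem on the digits of primes for these forms. Applications include sign changes of $\lambda_f(p)$, and the equidistribution of the angles of Gaussian primes, in any automatic set containing a positive proportion of the relevant primes. We also obtain the bound $O(X^{71/72+\varepsilon})$ for the sum over all integers, with an exponent independent of the automaton.
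\end{abstract}

\maketitle

\section{Introduction}

Many questions about the Hecke eigenvalues $\lambda_f(n)$ of a cusp form $f$ come down to cancellation in the twisted sums
\[
\sum_{n\le X}\lambda_f(n)w(n)\qquad\text{and}\qquad\sum_{p\le X}\lambda_f(p)w(p),
\]
where $w$ is a bounded sequence and $p$ runs over primes. For $w(n)=e(\alpha n)$, with $e(x)=e^{2\pi ix}$, the first sum is $O(X^{1/2+\varepsilon})$ by the method of Wilton \cite{Wil}, and the second was estimated uniformly in $\alpha$ by Fouvry and Ganguly \cite{FG} for forms of level one. Twists by algebraic trace functions were studied by Fouvry, Kowalski and Michel \cite{FKM}.

Here we consider twists defined by the digits of $n$. A sequence $w:\Z_{\ge0}\to\mathbb C$ is \emph{$q$-automatic} if a finite automaton computes $w(n)$ from the expansion of $n$ in base $q\ge2$. A set is automatic if its indicator function is. Two examples are $e(\alpha s_q(n))$, where $\alpha$ is rational and $s_q$ is the sum of digits, and the Rudin--Shapiro sequence $\varrho(n)$, which is $1$ or $-1$ according as the block $11$ occurs an even or odd number of times in the binary expansion of $n$.

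Without the factor $\lambda_f(p)$, sums of such sequences over primes are well understood. Gelfond \cite{Gel} asked how $s_q(p)$ is distributed in residue classes. Mauduit and Rivat answered this in \cite{MR1} and treated the Rudin--Shapiro sequence in \cite{MR2}. M\"ullner \cite{Mul} then proved a prime number theorem for a large class of automatic sequences, and showed that all automatic sequences are orthogonal to the M\"obius function.

The factor $\lambda_f(p)$ cannot be handled by multiplicativity alone, since a multiplicative function may take the value $\overline{w(p)}$ at every prime. One needs a strong bound for the sum over all integers, and this has to come from automorphy. For the Thue--Morse sequence $(-1)^{s_2(n)}$, such a bound follows from Wilton's estimate, because the Fourier transform of that sequence has small $L^1$-norm (Fouvry and Mauduit \cite{FM}). For the Rudin--Shapiro sequence the $L^1$-norm has order $X^{1/2}$, and the same argument saves nothing. We know of no earlier nontrivial bound for $\sum_{p\le X}\lambda_f(p)\varrho(p)$.

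In this paper we treat all automatic sequences. Throughout, $f$ is a holomorphic cuspidal newform of weight $k\ge1$, level $N_f$ and nebentypus $\chi$. We call $w$ \emph{$\gamma$-uniform}, where $0<\gamma\le1/2$, if
\begin{equation}\label{uniform}
\sup_{\theta\in\mathbb R}\Big|\sum_{0\le n<Y}w(n)e(n\theta)\Big|\ll Y^{1-\gamma}\qquad\text{for all }Y\ge1 .
\end{equation}

\begin{theorem}\label{main}
For every automatic sequence $w$ we have
\begin{equation}\label{main1}
\sum_{p\le X}\lambda_f(p)w(p)=o\big(\pi(X)\big)\qquad(X\to\infty).
\end{equation}
If $w$ is also $\gamma$-uniform, then
\begin{equation}\label{main2}
\sum_{p\le X}\lambda_f(p)w(p)\ll_{f,w,\gamma}X^{1-\gamma/4000}.
\end{equation}
\end{theorem}

The first consequence is the analogue for $f$ of the theorems of Mauduit and Rivat.

\begin{corollary}\label{gelfond}
Let $q,m\ge2$ with $(m,q-1)=1$. There is $\delta=\delta(q,m)>0$ such that for every integer $r$,
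\[
\sum_{\substack{p\le X\\ s_q(p)\equiv r\bmod m}}\lambda_f(p)=\frac1m\sum_{p\le X}\lambda_f(p)+O_{f,q,m}(X^{1-\delta}).
\]
Moreover $\sum_{p\le X}\lambda_f(p)\varrho(p)\ll_f X^{1-1/8000}$.
\end{corollary}

A finite automaton can recognize congruence conditions on $p$, and hence the splitting of $p$ in an abelian field. The next corollary shows that it cannot detect several basic non-abelian invariants. Densities are taken relative to the set of all primes.

\begin{corollary}\label{applications}
Let $\mathcal P$ be the set of primes in an automatic set, and assume that $\mathcal P$ has positive lower density.
\begin{enumerate}
\item Suppose that $f$ has weight $k\ge2$, trivial nebentypus and no complex multiplication. Then each of the sets $\{p\in\mathcal P:\lambda_f(p)>0\}$ and $\{p\in\mathcal P:\lambda_f(p)<0\}$ has positive lower density.
\item Suppose that every $p\in\mathcal P$ is $1\bmod4$, and write $p=x^2+y^2$ with $0<y<x$. Then the angles $\theta_p=\arg(x+iy)$, $p\in\mathcal P$, are equidistributed in $[0,\pi/4]$.
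\item Suppose that every $p\in\mathcal P$ is $1\bmod3$. Then $2$ is a cube modulo $p$ for asymptotically one third of the primes in $\mathcal P$.
\end{enumerate}
\end{corollary}

Automorphy enters through the following estimate, in which the low and the high digits of $n$ carry arbitrary coefficients.

\begin{theorem}\label{bilinear}
Let $H$ be an integer with $1\le H\le X^{1/36}$. For any complex numbers $(\alpha_a)_{0\le a\le X/H}$ and $(\beta_b)_{0\le b<H}$ we have
\[
\mathop{\sum\sum}_{1\le aH+b\le X}\alpha_a\beta_b\,\lambda_f(aH+b)\ll_{f,\varepsilon}X^{\varepsilon}\Big(\frac XH\Big)^{1/2}\|\alpha\|_2\|\beta\|_2 .
\]
\end{theorem}

This is sharp up to the factor $X^\varepsilon$, as one sees from the Rankin--Selberg asymptotic on taking $\beta$ supported at one suitable point.

\begin{corollary}\label{integers}
For every automatic sequence $w$ and every integer $d\ge1$ we have
\[
\sum_{n\le X}\lambda_f(n)w(dn)\ll_{f,w,\varepsilon}d^{1/2}X^{71/72+\varepsilon}.
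\]
\end{corollary}

\begin{remark}
We do not prove the full Sato--Tate law on automatic sets for forms without complex multiplication. Our method would need Corollary \ref{integers}, with some power saving, for all symmetric powers of $f$, and we cannot establish this. The numerical exponents above have not been optimized.
\end{remark}

Section \ref{outline} describes the plan of the proof and Section \ref{prelim} collects the results that we quote. Theorem \ref{bilinear} and Corollary \ref{integers} are proved in Section \ref{sec-bilinear}, Theorem \ref{main} in Section \ref{sec-main}, and the other corollaries in Section \ref{sec-cor}. The proof of a type II estimate used in Section \ref{sec-main} is deferred to Section \ref{sec-II}.

\medskip
\noindent{\bf Notation.} The symbol $\varepsilon$ stands for a small positive number that may change from line to line. Implied constants may depend on $f$, $w$, $q$, $\gamma$ and $\varepsilon$. We write $m\sim M$ for $M<m\le2M$, $\|x\|$ for the distance from $x$ to $\Z$, and $\tau$ for the divisor function. The symbol $\E$ denotes a normalized average, and a star on a sum restricts it to reduced residue classes.

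\section{Outline of the proof}\label{outline}

Every automatic sequence is the sum of a structured part and a uniform part. The structured part is essentially determined by a congruence class and a few leading digits, so the prime number theorem for $f$ disposes of it. For the uniform part, Vaughan's identity with a small parameter $U=X^{1/80}$ leads to the sums
\[
\sum_n\lambda_f(n)w(dn)\quad(d\le U^2)\qquad\text{and}\qquad\sum_{m>U}\sum_{n>U}a_mb_nw(mn).
\]

In the first sum we write $n=aH+b$, with $H$ a power of $q$. Since the automaton is finite, $w(dn)$ is a sum of $O(d)$ products $\alpha_a\beta_b$. The Cauchy--Schwarz inequality removes $\alpha_a$ and leaves shifted convolution sums of $\lambda_f$ in progressions modulo $H$. Drappeau and M\"ullner \cite{DM} used a reduction of this kind for exponential sums with rational phases. We estimate the convolution sums by Jutila's circle method, as Harcos \cite{Har} does without the congruence condition. We take all moduli $c$ divisible by $N_fH^2$. Translation by $j/H$ then preserves the denominator of a fraction $a/c$, and the congruence condition costs only a power of $H$.

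In the second sum we shift $n$ by small integers and $m$ by small multiples of a large power of $q$. The first shift rarely changes the high digits of $mn$, and the second never changes the low ones. Two applications of the Cauchy--Schwarz inequality therefore leave only a short window of middle digits, on which \eqref{uniform} gives cancellation. This double truncation is due to Mauduit and Rivat \cite{MR2}. We need it when one variable is only a small power of $X$, so we give a complete proof.

\section{Preliminaries}\label{prelim}

\subsection{Holomorphic newforms}
Write $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$. By Deligne \cite{Del}, and by Deligne and Serre \cite{DS} when $k=1$, we have $|\lambda_f(n)|\le\tau(n)$. The function $F(z)=(\operatorname{Im}z)^{k/2}f(z)$ is bounded on the upper half-plane, and
\[
F(x+iy)=\sum_{n\ge1}u_y(n)e(nx),\qquad u_y(n)=y^{1/2}\lambda_f(n)\phi(ny),
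\]
where $\phi(t)=t^{(k-1)/2}e^{-2\pi t}$. We put $u_y(n)=0$ for $n\le0$. For $0<y\le1$ and $1\le H\le1/y$, the bound for $\lambda_f$ gives
\begin{equation}\label{l1}
\sum_n|u_y(n)|\ll y^{-1/2-\varepsilon},\qquad\sum_{n\equiv b\bmod H}|u_y(n)|^2\ll\frac{y^{-\varepsilon}}{H}.
\end{equation}

Let $c\ge1$ be a multiple of $N_f$, let $a\bar a\equiv1\bmod c$, and let $\operatorname{Im}\zeta>0$. Applying the matrix $\left(\begin{smallmatrix}a&*\\c&\bar a\end{smallmatrix}\right)\in\Gamma_0(N_f)$ gives
\begin{equation}\label{modular}
F\Big(\frac ac+\zeta\Big)=\chi(\bar a)\Big(\frac{\zeta'}{|\zeta'|}\Big)^kF\Big(-\frac{\bar a}c+\zeta'\Big),\qquad\zeta'=-\frac1{c^2\zeta}.
\end{equation}

For every Dirichlet character $\psi$, the function $L(s,f\otimes\psi)$ is entire and has no zero on $\operatorname{Re}s=1$. Hence, for fixed $r$ and $m$,
\begin{equation}\label{pnt}
\sum_{\substack{p\le X\\p\equiv r\bmod m}}\lambda_f(p)=o\big(\pi(X)\big);
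\end{equation}
see \cite[Chapter 5]{IK}.

\subsection{The circle method}
The following lemma is due to Jutila \cite{Jut}; see also \cite{Har}.

\begin{lemma}\label{jutila}
Let $\mathcal C$ be a nonempty set of integers in $[Q,2Q]$, let $L=\sum_{c\in\mathcal C}\varphi(c)$, and let $Q^{-2}\le\delta\le Q^{-1}$. Put
\[
I(x)=\frac1{2\delta L}\sum_{c\in\mathcal C}\ \sideset{}{^*}\sum_{1\le a\le c}\mathbf 1_{|x-a/c|\le\delta}.
\]
Then $\int_0^1|1-I(x)|^2\,dx\ll Q^{2+\varepsilon}\delta^{-1}L^{-2}$.
\end{lemma}

We also use Weil's bound $|S(h,n;c)|\le\tau(c)(h,n,c)^{1/2}c^{1/2}$ for Kloosterman sums.

\subsection{Automatic sequences}
A $q$-automatic sequence $w$ takes finitely many values, and its \emph{kernel}
\[
\mathcal K=\{n\mapsto w(nq^j+v):j\ge0,\ 0\le v<q^j\}
\]
is a finite set of sequences \cite[Chapter 6]{AS}. If $\kappa\in\mathcal K$ and $0\le x<q^j$, then $n\mapsto\kappa(nq^j+x)$ again lies in $\mathcal K$. Replacing $q$ by a power of $q$ does not change the class of automatic sequences.

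We need the structure theorem of Byszewski, Konieczny and M\"ullner \cite{BKM}. They obtain a power saving for all Gowers norms of $w_1$ below. We use only the $U^2$-norm, which dominates the Fourier coefficients.

\begin{lemma}\label{structure}
Let $w$ be $q$-automatic. After replacing $q$ by a suitable power, we can write $w=w_0+w_1$ with $w_0$ and $w_1$ both $q$-automatic, so that $w_1$ is $\gamma$-uniform for some $\gamma>0$ and
\[
w_0(n)=\Phi\big(w_{\rm per}(n),w_{\rm fs}(n),w_{\rm bs}(n)\big)
\]
for some function $\Phi$. Here $w_{\rm per}$ is periodic, and $w_{\rm fs}$ and $w_{\rm bs}$ are forward and backward synchronizing. In particular, there are words $\mathsf v,\mathsf v'$ with the following properties. If $n$ has base $q$ expansion $\mathsf x\mathsf v\mathsf z$, then $w_{\rm fs}(n)$ does not depend on $\mathsf x$. If $n$ has expansion $\mathsf x\mathsf v'\mathsf z$, then $w_{\rm bs}(n)$ does not depend on $\mathsf z$.
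\end{lemma}

\section{Proof of Theorem \ref{bilinear}}\label{sec-bilinear}

The main step is a bound for shifted convolution sums in progressions.

\begin{lemma}\label{correlation}
Let $Y\ge1$ and $u=u_{1/Y}$. For integers $H$, $b$ and $h$ with $0<|h|<H$ we have
\[
\sum_{n\equiv b\bmod H}u(n)\overline{u(n+h)}\ll H^{8/5}Y^{-1/10+\varepsilon}.
\]
\end{lemma}

We prove this in the next two subsections.

\subsection{Applying the circle method}
Put $y=1/Y$. After detecting the congruence by additive characters, it suffices to prove the same bound, for each integer $j$, for
\[
J=\sum_nu(n)\overline{u(n+h)}\,e\Big(\frac{jn}H\Big)
=\int_0^1F\Big(x+\frac jH+iy\Big)\overline{F(x+iy)}\,e(hx)\,dx .
\]
Since $F$ is bounded, $J\ll1$. We may therefore assume that $Y$ is large and $H\le Y^{1/16}$. In Lemma \ref{jutila} take
\[
Q=H^{2/5}Y^{3/5},\qquad\delta=y,\qquad\mathcal C=\{Q\le c\le2Q:N_fH^2\mid c\}.
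\]
Then $Y^{3/5}\le Q\le Y^{5/8}$ and $Q/H^2\ge Y^{1/2}$. So the lemma applies, $I$ is supported in $[0,1]$, and
\[
|\mathcal C|\asymp Q/H^2,\qquad L\gg Q^{1-\varepsilon}|\mathcal C|.
\]
Inserting $I(x)$ in the integral and using the boundedness of $F$ again, we obtain
\begin{equation}\label{afterJ}
J\ll\frac{H^2Y^{1/2+\varepsilon}}Q+\frac{Y^\varepsilon}{Q}\max_{c\in\mathcal C}\ \sup_{|\eta|\le y}|\Sigma(c,\eta+iy)|,
\end{equation}
where
\[
\Sigma(c,\zeta)=\sideset{}{^*}\sum_{a\bmod c}F\Big(\frac{a+jc/H}c+\zeta\Big)\overline{F\Big(\frac ac+\zeta\Big)}\,e\Big(\frac{ha}c\Big).
\]

\subsection{The dual sums}
Since $H^2\mid c$, we have $(c/H)^2\equiv0\bmod c$. Hence $a+jc/H$ is invertible modulo $c$, with inverse $\bar a-\bar a^2jc/H$. This inverse is congruent to $\bar a$ modulo $N_f$, because $N_f\mid c/H$. When we apply \eqref{modular} to both values of $F$, the factors of modulus one therefore cancel. Expanding in Fourier series gives
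\[
\Sigma(c,\zeta)=\sum_{m,n\ge1}v(m)\overline{v(n)}\ \sideset{}{^*}\sum_{a\bmod c}e\Big(\frac{ha+(n-m)\bar a}c\Big)e\Big(\frac{mj\bar a^2}H\Big),
\]
where $v(m)=u_{y'}(m)e(m\operatorname{Re}\zeta')$ and
\[
y'=\operatorname{Im}\zeta'=\frac{y}{c^2|\zeta|^2}\asymp\frac Y{Q^2}.
\]

By Parseval's identity and the Cauchy--Schwarz inequality, we can write
\[
e\Big(\frac{mjx^2}H\Big)=\sum_{l\bmod H}\xi_l\,e\Big(\frac{lx}H\Big)\quad(x\in\Z),\qquad\sum_l|\xi_l|\le H^{1/2}.
\]
The sum over $a$ is thus $\sum_l\xi_lS(h,n-m+lc/H;c)$. As $0<|h|<H$, Weil's bound shows that it is $O(HQ^{1/2+\varepsilon})$. Summing over $m$ and $n$ with \eqref{l1}, we find
\[
\Sigma(c,\zeta)\ll HQ^{5/2}Y^{-1+\varepsilon}.
\]
Now \eqref{afterJ} becomes
\[
J\ll Y^\varepsilon\Big(\frac{H^2Y^{1/2}}Q+\frac{HQ^{3/2}}Y\Big)\ll H^{8/5}Y^{-1/10+\varepsilon},
\]
which proves Lemma \ref{correlation}.

\subsection{Cauchy--Schwarz and conclusion}
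Put $B(a)=\sum_{0\le b<H}\beta_b\lambda_f(aH+b)$ for $a\ge1$. The block $a=0$ and the last, possibly incomplete, block contribute $O(X^\varepsilon H^{1/2}\|\alpha\|_2\|\beta\|_2)$ to the sum in Theorem \ref{bilinear}, which is acceptable. By the Cauchy--Schwarz inequality and a dyadic subdivision, it is enough to show that
\begin{equation}\label{variance}
\sum_{Y\le aH<2Y}|B(a)|^2\ll\frac{X^{1+\varepsilon}}H\|\beta\|_2^2\qquad(H\le Y\le X).
\end{equation}

Let $u=u_{1/Y}$. The function $\phi$ is smooth and positive on $[1,3]$, so in this range
\[
\lambda_f(aH+b)=\frac{Y^{1/2}u(aH+b)}{\phi(aH/Y)}+O\big(HY^{-1+\varepsilon}\big).
\]
The error term contributes $O(H^2Y^{-1+\varepsilon}\|\beta\|_2^2)$ to \eqref{variance}, which is acceptable since $Y\ge H$. In the main term we extend the sum to all $a\ge0$ by positivity and open the square. Its contribution is
\[
\ll Y\sum_{0\le b,b'<H}|\beta_b\beta_{b'}|\,\Big|\sum_{n\equiv b\bmod H}u(n)\overline{u(n+b'-b)}\Big|.
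\]
Using \eqref{l1} for $b=b'$ and Lemma \ref{correlation} for $b\ne b'$, we bound this by
\[
X^\varepsilon\Big(\frac YH+H^{13/5}Y^{9/10}\Big)\|\beta\|_2^2 .
\]
The hypothesis $H\le X^{1/36}$ gives $H^{13/5}X^{9/10}\le X/H$. This proves \eqref{variance} and Theorem \ref{bilinear}.

\subsection{Proof of Corollary \ref{integers}}
Let $H$ be the largest power of $q$ not exceeding $X^{1/36}$. For $0\le b<H$ write $db=cH+v$, where $0\le c<d$ and $0\le v<H$. Then
\[
w\big(d(aH+b)\big)=\kappa(da+c),\qquad\text{where }\kappa(n)=w(nH+v).
\]
Since $\kappa\in\mathcal K$, the pair $(\kappa,c)$ takes at most $d|\mathcal K|$ values. Split $[0,H)$ into the corresponding classes $\mathcal B_i$, and apply Theorem \ref{bilinear} with $\alpha_a=\kappa(da+c)$ and $\beta=\mathbf 1_{\mathcal B_i}$. The total is
\[
\ll\frac{X^{1+\varepsilon}}H\sum_i|\mathcal B_i|^{1/2}\ll\frac{X^{1+\varepsilon}}H(dH)^{1/2}\ll d^{1/2}X^{71/72+\varepsilon}.
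\]

\section{Proof of Theorem \ref{main}}\label{sec-main}

We use the following lemma, which is proved in Section \ref{sec-II}.

\begin{lemma}\label{typeII}
Let $w$ be automatic and $\gamma$-uniform. If $M,N\ge U\ge1$ and $|a_m|,|b_n|\le1$, then
\[
\sum_{m\sim M}\sum_{n\sim N}a_mb_nw(mn)\ll MNU^{-\gamma/48}.
\]
\end{lemma}

\subsection{Uniform sequences}
Assume that $w$ is $\gamma$-uniform. Let $\mu_f$ and $\Lambda_f$ be the Dirichlet coefficients of $1/L(s,f)$ and $-L'(s,f)/L(s,f)$. Then $|\mu_f(n)|\le\tau(n)$, $|\Lambda_f(n)|\le2\Lambda(n)$ and $\Lambda_f(p)=\lambda_f(p)\log p$. Put $U=X^{1/80}$, and let the superscripts $\le$ and $>$ denote restriction to $n\le U$ and $n>U$. Since $\mu_f$ is the convolution inverse of $\lambda_f$ and $\lambda_f*\Lambda_f=\lambda_f\log$, we have Vaughan's identity
\[
\Lambda_f=\Lambda_f^{\le}+\mu_f^{\le}*(\lambda_f\log)-\mu_f^{\le}*\Lambda_f^{\le}*\lambda_f+\Lambda_f^{>}*(\mu_f^{>}*\lambda_f).
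\]
We multiply by $w(n)$ and sum over $n\le X$. The first term contributes $O(U)$.

By Corollary \ref{integers} and partial summation, the second and third terms contribute
\[
\ll X^\varepsilon\sum_{d\le U^2}d^{1/2}\Big(\frac Xd\Big)^{71/72}\ll X^{71/72+\varepsilon}U^{37/36}=X^{1-1/960+\varepsilon}.
\]

The last term gives a sum over $m,n>U$ with $mn\le X$, whose coefficients are $O(X^\varepsilon)$. We split it into dyadic ranges and remove the condition $mn\le X$ by Perron's formula. This multiplies the coefficients by $m^{-s}$ and $n^{-s}$ with $\operatorname{Re}s=1/\log X$, and costs a factor $\log X$. By Lemma \ref{typeII} the contribution is $O(X^{1+\varepsilon}U^{-\gamma/48})$. Altogether,
\[
\sum_{n\le X}\Lambda_f(n)w(n)\ll X^{1-\gamma/3840+\varepsilon}.
\]
The higher prime powers contribute $O(X^{1/2+\varepsilon})$, and partial summation gives \eqref{main2}.

\subsection{General sequences}
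Write $w=w_0+w_1$ as in Lemma \ref{structure}. By \eqref{main2}, it remains to prove \eqref{main1} for $w_0$.

Fix a large integer $K$. The proportion of words of length $K$ that avoid $\mathsf v$, or that avoid $\mathsf v'$, is $O(e^{-cK})$, where $c>0$ is independent of $K$. For large $X$, the range $(X/q^K,X]$ is covered by $O_K(1)$ intervals
\[
[uq^j,(u+1)q^j),\qquad q^{K-1}\le u<q^K,\quad uq^j\le X .
\]
Call such an interval good if the expansion of $u$ contains $\mathsf v'$. Call a residue class modulo $q^K$ good if its $K$ digits contain $\mathsf v$. Let $m$ be a period of $w_{\rm per}$.

On a good interval, $w_0$ is constant on each class modulo $mq^K$ that reduces to a good class modulo $q^K$. There are $O_K(1)$ such pairs of an interval and a class. By \eqref{pnt}, their total contribution to \eqref{main1} is $o(\pi(X))$.

The other intervals have total length $O(e^{-cK}X)$, and there are $O(e^{-cK}\varphi(q^K))$ other classes modulo $q^K$. By the prime number theorem in arithmetic progressions, the primes not yet counted, including those up to $X/q^K$, number $O((e^{-cK}+q^{-K})\pi(X))$ once $X$ is large in terms of $K$. Since $|\lambda_f(p)|\le2$, we conclude that
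\[
\limsup_{X\to\infty}\frac1{\pi(X)}\Big|\sum_{p\le X}\lambda_f(p)w_0(p)\Big|\ll e^{-cK}+q^{-K}.
\]
Letting $K\to\infty$ finishes the proof of Theorem \ref{main}.

\section{Proofs of Corollaries \ref{gelfond} and \ref{applications}}\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{gelfond}]
By Gelfond \cite{Gel}, the automatic sequence $e(js_q(n)/m)$ satisfies \eqref{uniform} for some $\gamma=\gamma(q,m)>0$ when $1\le j<m$ and $(m,q-1)=1$. The first assertion follows on detecting the congruence by additive characters and applying \eqref{main2}. The Rudin--Shapiro sequence satisfies \eqref{uniform} with $\gamma=1/2$ (see \cite[Section 3.3]{AS}), which gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{applications}]
By \eqref{main1}, every newform $g$ satisfies
\begin{equation}\label{onP}
\sum_{p\le X,\ p\in\mathcal P}\lambda_g(p)=o\big(\pi(X)\big).
\end{equation}

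(1) By the Sato--Tate theorem \cite{BGHT}, the density of primes with $|\lambda_f(p)|\le\eta$ tends to $0$ with $\eta$. Hence $\sum_{p\le X,\,p\in\mathcal P}|\lambda_f(p)|\gg\pi(X)$ for large $X$. By \eqref{onP}, the positive and the negative values each account for asymptotically half of this sum. The assertion follows since $|\lambda_f(p)|\le2$.

(2) For $j\ge1$, the Hecke character $(\alpha/|\alpha|)^{4j}$ of $\mathbb Q(i)$ gives a cuspidal newform $g$ of weight $4j+1$ with $\lambda_g(p)=2\cos(4j\theta_p)$ for $p\equiv1\bmod4$. The functions $\cos(4j\theta)$, $j\ge0$, span a dense subspace of $C[0,\pi/4]$. So \eqref{onP} gives equidistribution.

(3) The two-dimensional irreducible representation of the Galois group of $x^3-2$ is odd and dihedral. It corresponds to a cuspidal newform $g$ of weight one. For $p\equiv1\bmod3$ we have $\lambda_g(p)=2$ if $2$ is a cube modulo $p$, and $\lambda_g(p)=-1$ otherwise. Now apply \eqref{onP}.
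\end{proof}

\section{Estimation of the type II sums}\label{sec-II}

We now prove Lemma \ref{typeII}. We may assume that $|w|\le1$ and that $U$ is large. Let $W$ be the largest power of $q$ not exceeding $U^{1/6}$, and let $P$ be the largest power of $q$ not exceeding $M/W^{1/2}$. Put
\[
Z=W^{\gamma/2},\qquad S=\lfloor W^{1/2}/Z\rfloor .
\]
Then
\begin{equation}\label{sizes}
N\ge W^6,\qquad P\gg W^{11/2},\qquad\frac{PS}M\asymp\frac1Z,\qquad\frac{MS}{PW}\asymp\frac1Z .
\end{equation}
Below, $m\sim M$, $n\sim N$, and $r,r',s,s'$ range over $\{1,\dots,S\}$. We extend $a_m$ and $b_n$ by zero.

\subsection{A window of digits}
Write an integer $\ell\ge0$ as $uPW+xP+v$, with $0\le x<W$ and $0\le v<P$. Then $w(\ell)=\kappa(uW+x)$, where $\kappa\in\mathcal K$ depends only on $v$.

Call $u$ and $u'$ equivalent if every sequence in $\mathcal K$ takes the same value at both. There are finitely many classes, and $\kappa(uW+x)$ depends on $u$ only through its class. Fix a representative $u_0$ of each class and, for each $\kappa\in\mathcal K$, a presentation $\kappa(n)=w(nq^{j_0}+v_0)$. These choices depend only on $w$.

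It follows that $w(\ell)$ is a sum of $O(1)$ terms
\begin{equation}\label{window}
A\Big(\Big\lfloor\frac{\ell}{PW}\Big\rfloor\Big)\,B(\ell\bmod P)\,G\Big(\frac{\ell}P\Big),\qquad G(t)=g(\lfloor t\rfloor).
\end{equation}
Here $A$ and $B$ take values in $\{0,1\}$, and $g$ is the function of period $W$ given by
\[
g(x)=w\big((u_0W+x)q^{j_0}+v_0\big)\qquad(0\le x<W).
\]
Detecting the class $v_0$ modulo $q^{j_0}$ by additive characters and using \eqref{uniform}, we get
\begin{equation}\label{ghat}
\widehat g(\xi):=\E_{x\bmod W}\,g(x)e(-\xi x/W)\ll W^{-\gamma}.
\end{equation}
Let $T$ be the average over $m$ and $n$ of $a_mb_n$ times one term \eqref{window} at $\ell=mn$. Since $W\gg U^{1/6}$, it suffices to prove that $T\ll W^{-\gamma/8}$.

\subsection{An equidistribution estimate}
Let $\Psi_m(t,\nu)$ be functions on $\mathbb R/W\Z\times\Z/W\Z$, bounded by $1$ and of total variation $O(W)$ in $t$. We claim that
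\begin{equation}\label{equi}
\E_{m,n}\Psi_m\Big(\frac{mn}P,n\Big)=\E_m\E_{t,\nu}\Psi_m(t,\nu)+O(W^{-1}),
\end{equation}
where $t$ and $\nu$ are independent and uniformly distributed.

Indeed, each class $n=\nu+Wn'$ contains $N/W+O(1)$ values of $n$. On such a class, $mn/(PW)$ differs from $mn'/P$ by a constant. By the Erd\H os--Tur\'an inequality and \eqref{sizes}, its discrepancy modulo $1$ is
\[
\ll\frac1{W^2}+\sum_{1\le h\le W^2}\frac1h\min\Big(1,\frac1{W^5\|hm/P\|}\Big).
\]
The minimum is at most $W^{-5/2}$ unless $\|hm/P\|\le W^{-5/2}$. As $M\ge P$, the latter holds for a proportion $O(W^{-5/2}+h/P)=O(W^{-5/2})$ of the integers $m$. The discrepancy is therefore $O(W^{-2})$ on average over $m$, and Koksma's inequality gives \eqref{equi}. Both inequalities can be found in \cite[Chapter 2]{KN}.

\subsection{Removing the high and low digits}
In $T$ we replace $(m,n)$ by $(m+Ps,n+r)$ and average over $s$ and $r$. The error is $O(PS/M+S/N)=O(Z^{-1})$. Put $\ell=(m+Ps)(n+r)$. The factor $B(\ell\bmod P)$ does not depend on $s$.

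By \eqref{sizes} we have $0\le(m+Ps)r\ll PW/Z$. Hence
\[
\Big\lfloor\frac\ell{PW}\Big\rfloor=\Big\lfloor\frac{(m+Ps)n}{PW}\Big\rfloor
\]
unless $(mn/P+sn)/W$ is within $O(Z^{-1})$ of an integer. For each $s$, \eqref{equi} shows that this happens for a proportion $O(Z^{-1})$ of the pairs $(m,n)$. Up to this error, the factor $A$ does not depend on $r$. Thus
\[
T=\E_{m,n}\E_{s,r}\,A_{m,n}(s)B_{m,n}(r)G_{s,r}+O(Z^{-1}),
\]
where $|A_{m,n}|,|B_{m,n}|\le1$ and
\[
G_{s,r}=G\Big(\frac{mn}P+\frac{mr}P+s(n+r)\Big).
\]
We apply the Cauchy--Schwarz inequality in $s$, then in $(r,r')$, and finally H\"older's inequality in $(m,n)$. This gives
\begin{equation}\label{box}
|T|^4\ll Z^{-4}+\E_{s,s',r,r'}|\Omega|,\qquad
\Omega=\E_{m,n}\,G_{s,r}\overline{G_{s,r'}}\,\overline{G_{s',r}}\,G_{s',r'} .
\end{equation}

\subsection{The middle digits}
The terms with $r=r'$ or $s=s'$ contribute $O(S^{-1})$ to \eqref{box}. For the others, put $\rho=r'-r$ and $D=(s'-s,W)$.

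The function $G$ has total variation $O(W)$ over a period, so \eqref{equi} lets us replace $(mn/P,n)$ in $\Omega$ by $(t,\nu)$. We translate $t$ so that $G_{s,r}$ becomes $G(t)$. The first two factors of $\Omega$ are then independent of $\nu$. The last two are
\[
\overline{G(t+z)}\,G\Big(t+z+\rho\Big(\frac mP+s'\Big)\Big),\qquad z=(s'-s)(\nu+r),
\]
and $z$ is uniformly distributed on $D\Z/W\Z$. Writing $t=x+\vartheta$, with $x\in\Z/W\Z$ and $0\le\vartheta<1$, we obtain
\begin{equation}\label{omega}
|\Omega|\le\E_{x,\vartheta}\E_m\big|C(x,h_m)\big|+O(W^{-1}),
\end{equation}
where
\[
C(x,h)=\E_{z\in D\Z/W\Z}\,\overline{g(x+z)}\,g(x+z+h),\qquad
h_m=\Big\lfloor\vartheta+\rho\Big(\frac mP+s'\Big)\Big\rfloor .
\]

The function $D\,\mathbf 1_{x+D\Z}\,\overline g$ on $\Z/W\Z$ has mean square at most $D$. Parseval's identity and \eqref{ghat} therefore give
\[
\E_{h\bmod W}|C(x,h)|^2\le D\max_\xi|\widehat g(\xi)|^2\ll DW^{-2\gamma}.
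\]
As $m$ varies, $h_m$ stays in an interval of length $O(MS/P)=O(W)$ and takes each value at most $2P/|\rho|$ times. By \eqref{sizes}, each class modulo $W$ is thus taken by a proportion
\[
\ll\frac P{|\rho|M}\asymp\frac{ZS}{|\rho|W}
\]
of the integers $m$. Using the Cauchy--Schwarz inequality in \eqref{omega}, we find
\[
\Omega\ll\Big(\frac{DZS}{|\rho|}\Big)^{1/2}W^{-\gamma}+W^{-1}.
\]

The average of $(S/|\rho|)^{1/2}$ over $r\ne r'$ is $O(1)$. The average of $D^{1/2}$ over $s\ne s'$ is $\ll\sum_{D\mid W}D^{-1/2}\ll_q1$, because $W$ is a power of $q$. Inserting these bounds in \eqref{box} and recalling that $\gamma\le1/2$, we arrive at
\[
|T|^4\ll Z^{-4}+S^{-1}+Z^{1/2}W^{-\gamma}+W^{-1}\ll W^{-\gamma/2}.
\]
Hence $T\ll W^{-\gamma/8}$, and Lemma \ref{typeII} follows.

\begin{thebibliography}{BGHT}

\bibitem[AS]{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

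\bibitem[BGHT]{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem[BKM]{BKM} J. Byszewski, J. Konieczny and C. M\"ullner, \emph{Gowers norms for automatic sequences}, Discrete Anal. (2023), Paper No. 4.

\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[DS]{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem[DM]{DM} S. Drappeau and C. M\"ullner, \emph{Exponential sums with automatic sequences}, Acta Arith. \textbf{185} (2018), 81--99.

\bibitem[FG]{FG} \'E. Fouvry and S. Ganguly, \emph{Strong orthogonality between the M\"obius function, additive characters and Fourier coefficients of cusp forms}, Compos. Math. \textbf{150} (2014), 763--797.

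\bibitem[FKM]{FKM} \'E. Fouvry, E. Kowalski and P. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. \textbf{25} (2015), 580--657.

\bibitem[FM]{FM} \'E. Fouvry and C. Mauduit, \emph{Sommes des chiffres et nombres presque premiers}, Math. Ann. \textbf{305} (1996), 571--599.

\bibitem[Gel]{Gel} A. O. Gelfond, \emph{Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees}, Acta Arith. \textbf{13} (1968), 259--265.

\bibitem[Har]{Har} G. Harcos, \emph{An additive problem in the Fourier coefficients of cusp forms}, Math. Ann. \textbf{326} (2003), 347--365.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Jut]{Jut} M. Jutila, \emph{Transformations of exponential sums}, Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989), Univ. Salerno, 1992, 263--270.

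\bibitem[KN]{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem[MR1]{MR1} C. Mauduit and J. Rivat, \emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers}, Ann. of Math. (2) \textbf{171} (2010), 1591--1646.

\bibitem[MR2]{MR2} C. Mauduit and J. Rivat, \emph{Prime numbers along Rudin--Shapiro sequences}, J. Eur. Math. Soc. \textbf{17} (2015), 2595--2642.

\bibitem[M\"ul]{Mul} C. M\"ullner, \emph{Automatic sequences fulfill the Sarnak conjecture}, Duke Math. J. \textbf{166} (2017), 3219--3290.

\bibitem[Wil]{Wil} J. R. Wilton, \emph{A note on Ramanujan's arithmetical function $\tau(n)$}, Proc. Cambridge Philos. Soc. \textbf{25} (1929), 121--129.

\end{thebibliography}

\end{document}
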